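\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\numberwithin{equation}{section}

\title{Finitely generated subgroups of three-dimensional Poincar\'e duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

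\begin{abstract}
We study the question of whether Scott's coherence theorem for $3$-manifold groups holds, in its homological form, for a Poincar\'e duality group $G$ of dimension three. We prove that every finitely generated subgroup of $G$ is of type $\FP$ if $G$ is virtually residually nilpotent, or if the integral group ring of a finite index subgroup of $G$ embeds in a division ring. This answers the question for all linear groups, all locally indicable groups and all groups satisfying the Atiyah conjecture. For arbitrary $G$, we prove that a subgroup of infinite index is homologically coherent if and only if it is locally indicable. The main step is the inequality $b_{n-1}^{(2)}(H)\leq b_1^{(2)}(H)$, and its analogue over division rings, for subgroups $H$ of Poincar\'e duality groups of dimension $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A $\PD_3$-group is a group whose cohomology satisfies the same duality as the cohomology of a closed aspherical $3$-manifold. It is a long-standing open problem, going back to Wall, whether every such group is a $3$-manifold group (see \cite{Wall}). Scott \cite{Scott} proved that $3$-manifold groups are \emph{coherent}: their finitely generated subgroups are finitely presented. Since the definition of a $\PD_3$-group is homological, the natural counterpart of this property is homological too. A group is called \emph{almost coherent} if all of its finitely generated subgroups are of type $\FP_2$, that is, have finitely generated relation modules.

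Whether $\PD_3$-groups are almost coherent is one of the basic open questions about their subgroups; see Hillman's problem list \cite{Hillman}. Almost coherence is a hypothesis in the construction of surface subgroups through the work of Kapovich and Kleiner \cite{KK}, and in the Tits alternative of Boileau and Boyer \cite{BB}. Scott's proof is not available here, because it compresses embedded surfaces by the loop theorem. In this paper, we answer the question under either of two hypotheses on the group.

\begin{theorem}\label{thm:main}
Let $G$ be a $\PD_3$-group. Assume that $G$ has a finite index subgroup $G_0$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{item:nil} $G_0$ is residually nilpotent, or
\item\label{item:div} the ring $\Z G_0$ embeds in a division ring.
\end{enumerate}
Then every finitely generated subgroup $H$ of $G$ is of type $\FP$, and in particular $G$ is almost coherent. Moreover, if $H$ is nontrivial, has infinite index and is generated by $d$ elements, then its relation module is projective of rank at most $d-1$; equivalently, $\chi(H)\leq 0$.
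\end{theorem}

A finitely generated linear group over any field is virtually residually $p$ for some prime $p$ \cite[Thm.~4.7]{Wehrfritz}, so it satisfies \ref{item:nil}. Condition \ref{item:div} holds if $G_0$ satisfies the strong Atiyah conjecture \cite{Linnell}, and so it holds if $G_0$ is \emph{locally indicable}, meaning that each nontrivial finitely generated subgroup maps onto $\Z$ \cite{JL-A}. The fundamental groups of closed aspherical $3$-manifolds satisfy both conditions \cite{AF, KL}. We assume neither that $G$ is finitely presented nor that its $\ell^2$-Betti numbers vanish.

We are not able to remove the hypotheses of Theorem~\ref{thm:main}. However, for an arbitrary $\PD_3$-group, we reduce the question to one about abelianizations.

\begin{theorem}\label{thm:equiv}
Let $G$ be any $\PD_3$-group and $H$ a subgroup of infinite index. The following are equivalent.
\begin{enumerate}
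\item\label{item:e1} $H$ is almost coherent.
\item\label{item:e2} $H$ is locally indicable.
\item\label{item:e3} $\Z H$ embeds in a division ring.
\end{enumerate}
These conditions hold if $H$ is virtually residually nilpotent.
\end{theorem}

Both theorems rest on an inequality that holds in every dimension, with no extra hypotheses.

\begin{theorem}\label{thm:L2}
Let $G$ be a $\PD_n$-group with $n\geq 2$. Then every nontrivial subgroup $H$ of $G$ satisfies
\[
b_{n-1}^{(2)}(H)\leq b_1^{(2)}(H).
\]
\end{theorem}

\subsection{Method of the proof}

Let $H$ be a $d$-generated subgroup of infinite index in a $\PD_3$-group $G$. Its relation module $P$ is projective. In Section~\ref{sect:rel}, we measure $P$ by extending scalars to a ring $R$ with a dimension function. This is either a division ring containing $\Z H$ or the algebra $\calU(H)$ of affiliated operators. The dimension of $P\otimes R$ is
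\[
d-1+\dim_R H_2(H,R)-\dim_R H_1(H,R),
\]
and when $R$ is a division ring, $P$ is finitely generated as soon as this number is finite. So the task is to bound the second homology of $H$ in terms of $d$.

In Section~\ref{sect:duality}, we use duality in $G$ and Shapiro's lemma to define a map
\[
H_2(H,R)\cong H^1(G,\Ind_H^G R)\longrightarrow H^1(G,\Coind_H^G R)\cong H^1(H,R).
\]
For a covering space of a $3$-manifold, this is the intersection pairing. With trivial coefficients it has a kernel coming from the ends of the covering space, and we have no a priori control of their number. With coefficients in $R$, the group $H$ acts freely on the nonzero elements, and we show that the map is injective because $G$ has only one end (Proposition~\ref{prop:inj}). This gives Theorem~\ref{thm:L2} and the finiteness statement in case \ref{item:div}.

In case \ref{item:nil}, no division ring is given, and we have to produce one. In Section~\ref{sect:nil}, we show that, over a finitely generated residually nilpotent group with finite abelianization, the ordinary rank of any projective module is at most its von Neumann dimension. The module is not assumed to be finitely generated, which is essential. Applied to $P$, this contradicts Theorem~\ref{thm:L2}. Hence the residually nilpotent subgroups of infinite index are locally indicable, and their group rings embed in division rings. We assemble the proofs in Section~\ref{sect:proof} and give applications in Section~\ref{sect:appl}.

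\subsection{Previous works}

Almost coherence holds whenever $G$ is known to be a $3$-manifold group, for example when it has an infinite cyclic normal subgroup \cite{Bowditch}. Kapovich and Kleiner \cite{KK} proved an analogue of Scott's compact core theorem for subgroups that are already known to satisfy homological finiteness conditions. To our knowledge, Theorem~\ref{thm:main} is new for linear groups, for residually $p$ groups and for locally indicable groups.

The closest work to ours is that of Jaikin-Zapirain and Linton \cite{JL}. They proved that a locally indicable group of cohomological dimension two is almost coherent if its second $\ell^2$-Betti number vanishes. The use of a division ring to detect finite generation of a projective module (Lemma~\ref{lem:fg}) is taken from their work. What we supply is a bound on the second homology of the subgroups of a $\PD_3$-group, where no vanishing theorem is known. The comparison of induced and coinduced modules belongs to the theory of relative ends, which Kropholler and Roller \cite{KR} applied to duality groups. The lifting step in Lemma~\ref{lem:step} is a standard argument with $p$-groups, in the style of Strebel \cite{Strebel74}.

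In the profinite setting, Shusterman \cite{Shusterman} proved the analogue of Scott's theorem for the fundamental groups of smooth projective curves over finite fields, by counting relations cohomologically.

\subsection{Other applications and further questions}

Let $G$ be as in Theorem~\ref{thm:main}. We show that each finitely generated subgroup of infinite index is free or contains a closed surface group, and that $G$ contains a closed surface group if its virtual first Betti number is positive (Corollary~\ref{cor:surface}). In particular, every locally indicable $\PD_3$-group contains a closed surface group. We also show that the profinite completion of a nontrivial $d$-generated subgroup of infinite index can be presented with $d$ generators and $d-1$ relations (Corollary~\ref{cor:profinite}). Finally, the coherence hypothesis can be dropped from the Tits alternative of \cite{BB} for these groups.

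Two questions remain. First, we do not know whether a $\PD_3$-group can have a nontrivial finitely generated subgroup of infinite index with finite abelianization. By Theorem~\ref{thm:equiv}, this is the only possible obstruction to almost coherence, and such a subgroup would violate the Atiyah conjecture. Secondly, our method sees only the relation module, so it does not show that the subgroups in Theorem~\ref{thm:main} are finitely presented as abstract groups.

\section{Notation and preliminaries}\label{sect:notation}

\subsection{Poincar\'e duality groups}

Finiteness properties and the cohomological dimension $\cd$ are taken over $\Z$; see \cite[Ch.~VIII]{Brown}. A group is of type $\FP_2$ if and only if a given finite index subgroup is. A group of type $\FP_2$ with $\cd\leq 2$ is of type $\FP$.

A \emph{$\PD_n$-group} is a group $G$ of type $\FP$ such that $H^i(G,\Z G)$ is zero for $i\neq n$ and infinite cyclic for $i=n$. It is finitely generated and torsion-free, and its finite index subgroups are $\PD_n$-groups. It is \emph{orientable} if it acts trivially on $H^n(G,\Z G)$, and it always has an orientable subgroup of index at most $2$. When $G$ is orientable, there are isomorphisms
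\begin{equation}\label{eq:PD}
H^i(G,M)\cong H_{n-i}(G,M),
\end{equation}
natural in the $G$-module $M$. By Strebel's theorem \cite{Strebel77}, a subgroup of infinite index in a $\PD_n$-group has cohomological dimension at most $n-1$.

\subsection{Dimension functions}

For a countable group $H$, we write $\calU(H)$ for the algebra of operators affiliated to the group von Neumann algebra; see \cite[Ch.~8]{Luck-book}. It contains $\Z H$. Every $\calU(H)$-module has a dimension in $[0,\infty]$, which is additive on short exact sequences and equals $1$ for $\calU(H)$ itself. If $h\in H$ has infinite order, then $h-1$ is injective on $\ell^2(H)$, and hence is invertible in $\calU(H)$. The $\ell^2$-Betti numbers satisfy
\begin{equation}\label{eq:PT}
b_i^{(2)}(H)=\dim_{\calU(H)}H_i(H,\calU(H))=\dim_{\calU(H)}H^i(H,\calU(H))
\end{equation}
by \cite[\S 2]{PT}. They are multiplied by the index on passing to a finite index subgroup.

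\begin{definition}
Let $H$ be a nontrivial countable torsion-free group. A \emph{coefficient ring} for $H$ is either $\calU(H)$ or a division ring containing $\Z H$.
\end{definition}

If $R$ is a coefficient ring for $H$, then $h-1$ is invertible in $R$ for every $h\neq 1$. We let $H$ act on $R$ by left multiplication, so that $H_i(H,R)$ and $H^i(H,R)$ are right $R$-modules. For a projective right $\Z H$-module $P$, not necessarily finitely generated, we denote
\[
\rk_R P=\dim_R(P\otimes_{\Z H}R)\quad\text{and}\quad \rk P=\dim_{\Q}(P\otimes_{\Z H}\Q),
\]
where $H$ acts trivially on $\Q$. We call $\rk P$ the \emph{rank} of $P$.

We will use the following three theorems.

\begin{theorem}[L\"uck \cite{Luck}; see also {\cite[Ch.~13]{Luck-book}}]\label{thm:Luck}
Let $H_1\geq H_2\geq\cdots$ be finite index normal subgroups of $H$ with trivial intersection, and let $M$ be a finitely generated right submodule of $(\Z H)^m$. Let $r_j$ be the rank of the image of $M$ in $\Z[H/H_j]^m$ as an abelian group. Then $r_j/[H:H_j]$ converges to the dimension of the $\calU(H)$-submodule of $\calU(H)^m$ generated by $M$.
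\end{theorem}

\begin{theorem}[Jaikin-Zapirain--L\'opez-\'Alvarez \cite{JL-A}]\label{thm:JLA}
If $H$ is a countable locally indicable group, then $\Z H$ is contained in a division subring of $\calU(H)$.
\end{theorem}

\begin{theorem}[Eckmann \cite{Eckmann}]\label{thm:Bass}
A group $H$ with $\cd H\leq 2$ satisfies the Bass conjecture. In particular, if $H$ is countable, then $\rk P=\rk_{\calU(H)}P$ for every finitely generated projective $\Z H$-module $P$.
\end{theorem}

\section{Relation modules of two-dimensional groups}\label{sect:rel}

Let $H$ be a group generated by $x_1,\dots,x_d$. The \emph{relation module} $P$ of $H$ with respect to these generators is defined by the exact sequence of right $\Z H$-modules
\begin{equation}\label{eq:res}
0\longrightarrow P\longrightarrow(\Z H)^d\longrightarrow\Z H\longrightarrow\Z\longrightarrow 0,
\end{equation}
where the $i$-th basis vector is mapped to $x_i-1$. The group $H$ is of type $\FP_2$ if and only if $P$ is finitely generated. If $\cd H\leq 2$, then $P$ is projective.

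\begin{lemma}\label{lem:count}
Use the notation above, and assume that $H$ is nontrivial and $\cd H\leq 2$. Then
\begin{equation}\label{eq:count-Q}
\rk P=d+\dim_\Q H_2(H,\Q)-\dim_\Q H_1(H,\Q),
\end{equation}
and, for every coefficient ring $R$,
\begin{equation}\label{eq:count-R}
\rk_R P=d-1+\dim_R H_2(H,R)-\dim_R H_1(H,R).
\end{equation}
\end{lemma}

\begin{proof}
Since \eqref{eq:res} is a projective resolution, $H_*(H,V)$ is the homology of
\[
0\longrightarrow P\otimes_{\Z H}V\longrightarrow V^d\longrightarrow V\longrightarrow 0
\]
for every left module $V$. The map $V^d\to V$ is zero when $V=\Q$. It is surjective when $V=R$, because some $x_i-1$ is invertible. The formulas follow by additivity of the dimension. The dimension of $H_1$ is at most $d$, so they make sense even if the dimension of $H_2$ is infinite.
\end{proof}

\begin{lemma}[cf.\ \cite{JL}]\label{lem:fg}
Let $D$ be a division ring containing $\Z H$, and $P$ a projective right $\Z H$-module. If $\rk_D P$ is finite, then $P$ is finitely generated.
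\end{lemma}

\begin{proof}
Write $P$ as a direct summand of a free module $F$ with basis indexed by a set $I$, and let $e:F\to P$ be the projection. For $J\subset I$, let $F_J$ be the span of the corresponding basis vectors. Choose finitely many elements of $P$ whose images span $P\otimes_{\Z H}D$. They lie in $F_J$ for some finite $J$. So every element of $P$ has zero coordinates outside $J$ when viewed in $F\otimes_{\Z H}D$. Because $\Z H\to D$ is injective, we get $P\subset F_J$. Therefore $P=e(F_J)$ is finitely generated.
\end{proof}

\section{A duality inequality for subgroups}\label{sect:duality}

Let $H$ be a subgroup of a group $G$, and $V$ a left $H$-module. We write
\[
\Coind_H^G V=\{f:G\to V\mid f(hx)=hf(x)\text{ for all }h\in H,\ x\in G\},
\]
with the action $(gf)(x)=f(xg)$. The induced module $\Ind_H^G V$ is naturally identified with the submodule of functions supported on finitely many cosets $Hx$ \cite[\S III.5]{Brown}.

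\begin{lemma}\label{lem:invariants}
Let $G$ be an infinite finitely generated group with $H^1(G,\Z G)=0$, and $H$ a nontrivial subgroup. Let $V$ be a left $H$-module such that $H$ acts freely on $V\setminus\{0\}$. Then
\[
\left(\Coind_H^G V\big/\Ind_H^G V\right)^G=0.
\]
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set $S$ of $G$. For $A\subset G$, denote
\[
\partial A=\{x\in A\mid xs\notin A\text{ for some }s\in S\}.
\]
We first recall that if $\partial A$ is finite, then $A$ is finite or cofinite. Indeed, in this case $s1_A-1_A$ has finite support for each $s\in S$, so $g\mapsto g1_A-1_A$ is a cocycle with values in the module of finitely supported functions $G\to\Z$. This module is isomorphic to $\Z G$, so the cocycle is a coboundary. Thus $1_A$ is the sum of a constant and a finitely supported function.

Let $f\in\Coind_H^G V$ be invariant modulo $\Ind_H^G V$. Then there is a finite set $T\subset G$ such that
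\begin{equation}\label{eq:loc-const}
f(xs)=f(x)\quad\text{for all }s\in S\text{ and }x\notin HT.
\end{equation}
Let $v\neq 0$ be a value of $f$, and denote $A_v=f^{-1}(v)$. We have $hA_v=A_{hv}$ for $h\in H$. By the assumption on $V$, the sets $hA_v$ are therefore pairwise disjoint. So $A_v$ meets each coset $Hx$ in at most one point. Since $\partial A_v\subset HT$ by \eqref{eq:loc-const}, it follows that $\partial A_v$ is finite. The set $A_v$ is not cofinite, because it is disjoint from its translate $hA_v$ for $h\neq 1$. Hence $A_v$ is finite.

As $A_v$ is a nonempty proper subset of $G$, the set $\partial A_v$ is nonempty. So $A_v$ meets $HT$, which means that $v=hf(t)$ for some $h\in H$ and $t\in T$. Therefore the support of $f$ is
\[
\bigcup_{t\in T,\ f(t)\neq 0}HA_{f(t)}.
\]
This is a finite union of cosets, so $f\in\Ind_H^G V$.
\end{proof}

\begin{proposition}\label{prop:inj}
Let $G$ be an orientable $\PD_n$-group with $n\geq 2$, let $H$ be a nontrivial subgroup, and let $R$ be a coefficient ring for $H$. Then there is an injective homomorphism of right $R$-modules
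\[
H_{n-1}(H,R)\longrightarrow H^1(H,R).
\]
\end{proposition}

\begin{proof}
For a left $H$-module $V$, the two forms of Shapiro's lemma and \eqref{eq:PD} give a map
\begin{equation}\label{eq:map}
H_{n-1}(H,V)\cong H_{n-1}(G,\Ind_H^G V)\cong H^1(G,\Ind_H^G V)\longrightarrow H^1(G,\Coind_H^G V)\cong H^1(H,V),
\end{equation}
which is natural in $V$. By the long exact sequence of cohomology, its kernel is a quotient of $(\Coind_H^G V/\Ind_H^G V)^G$.

Take $V=R$. Since $n\geq 2$, the group $G$ is infinite and $H^1(G,\Z G)=0$. Also, $H$ acts freely on $R\setminus\{0\}$, because $h-1$ is invertible for $h\neq 1$. So \eqref{eq:map} is injective by Lemma~\ref{lem:invariants}. Right multiplication by an element of $R$ is an endomorphism of the left $H$-module $R$, and hence \eqref{eq:map} is $R$-linear by naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Intersecting $H$ with an orientable finite index subgroup of $G$ multiplies both sides by the same positive integer, so we may assume that $G$ is orientable. Then the theorem follows from Proposition~\ref{prop:inj} with $R=\calU(H)$, and \eqref{eq:PT}.
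\end{proof}

\begin{corollary}\label{cor:bound}
Let $G$ be a $\PD_3$-group and $H$ a nontrivial subgroup of infinite index. Assume that $H$ is generated by $d$ elements, and let $P$ be the corresponding relation module.
\begin{enumerate}
\item\label{item:b1} The module $P$ is projective, and $\rk_{\calU(H)}P\leq d-1$.
\item\label{item:b2} If $\Z H$ embeds in a division ring, then $P$ is finitely generated.
\item\label{item:b3} If $P$ is finitely generated, then $\rk P\leq d-1$ and $H$ maps onto $\Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Strebel's theorem, $\cd H\leq 2$. So $P$ is projective, and \eqref{item:b1} follows from \eqref{eq:count-R}, \eqref{eq:PT} and Theorem~\ref{thm:L2}.

For \eqref{item:b2}, it suffices to show that a finite index subgroup of $H$ is of type $\FP_2$, so we may assume that $G$ is orientable. Let $D$ be a division ring containing $\Z H$. A cocycle is determined by its values on the generators, so $H^1(H,D)$ is finite-dimensional. By Proposition~\ref{prop:inj}, so is $H_2(H,D)$. Then $\rk_D P$ is finite by \eqref{eq:count-R}, and Lemma~\ref{lem:fg} applies.

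For \eqref{item:b3}, Theorem~\ref{thm:Bass} and \eqref{item:b1} give $\rk P\leq d-1$. Then $H_1(H,\Q)\neq 0$ by \eqref{eq:count-Q}, and since $H$ is finitely generated, it maps onto $\Z$.
\end{proof}

\begin{remark}
The relation module of an aspherical presentation is free on the relators. So by \eqref{item:b1}, if a nontrivial subgroup of an arbitrary $\PD_3$-group has an aspherical presentation with $d$ generators, then this presentation has at most $d-1$ relators, and in particular is finite.
\end{remark}

\section{Projective modules over residually nilpotent groups}\label{sect:nil}

Theorem~\ref{thm:Bass} applies only to finitely generated modules. In this section, we prove a substitute that can be used before the relation module is known to be finitely generated.

Let $H$ be a group and $P$ a projective right $\Z H$-module. For a finite quotient $Q$ of $H$, we denote $P_Q=P\otimes_{\Z H}\Z Q$. This is a projective $\Z Q$-module, and in particular a free abelian group. For a finitely generated submodule $M$ of $P$, we let $M_Q$ be the image of $M$ in $P_Q$, and define
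\[
\rho_Q(M)=\frac{\dim_\Q(M_Q\otimes_\Z\Q)}{|Q|}.
\]
We write $\rho_1$ when $Q$ is the trivial group. Note that $\rk P$ is the supremum of $\rho_1(M)$ over all such $M$.

\begin{lemma}\label{lem:step}
For every finitely generated submodule $M$ of $P$, there is a finitely generated submodule $M^+$ of $P$ with the following property. For every prime $p$, every finite quotient $Q$ of $H$ and every normal $p$-subgroup $L$ of $Q$,
\[
\rho_Q(M^+)\geq\rho_{Q/L}(M).
\]
\end{lemma}

\begin{proof}
Let $F$, $F_J$ and $e:F\to P$ be as in the proof of Lemma~\ref{lem:fg}, and choose a finite set $J$ with $M\subset F_J$. We define $M^+=e(F_J)$. Let $\theta:P\to P$ be the coordinate projection to $F_J$ followed by $e$. Then $\theta$ is the identity on $M$, and its image lies in $M^+$.

Denote $Q'=Q/L$, and let $N$ be the group of elements of $P_{Q'}$ having a nonzero multiple in $M_{Q'}$. Then $N$ is free abelian of rank $r=|Q'|\,\rho_{Q'}(M)$, and $N/pN$ injects into $P_{Q'}/pP_{Q'}$. The endomorphism of $P_{Q'}$ induced by $\theta$ is the identity on $M_{Q'}$. Since $P_{Q'}$ is torsion-free, it is the identity on $N$. Thus $N\subset M^+_{Q'}$, and we can choose $m_1,\dots,m_r\in M^+$ whose images form a basis of $N$.

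The module $E=P_Q/pP_Q$ is projective over the local ring $\F_p[L]$, and hence free. Its module of $L$-coinvariants is $P_{Q'}/pP_{Q'}$, in which the $m_i$ are linearly independent. So there is an $\F_p[L]$-linear map $E\to\F_p[L]^r$ sending the $m_i$ to elements congruent to the standard basis vectors modulo the augmentation ideal. This ideal is nilpotent, so these elements form a basis of $\F_p[L]^r$. It follows that the $r|L|$ elements $m_il$, for $1\leq i\leq r$ and $l\in L$, are $\F_p$-linearly independent in $E$. They are therefore $\Z$-linearly independent in $P_Q$, and
\[
\rho_Q(M^+)\geq\frac{r|L|}{|Q|}=\rho_{Q'}(M).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nil}
Let $H$ be a finitely generated residually nilpotent group with finite abelianization. Then every projective right $\Z H$-module $P$ satisfies $\rk P\leq\rk_{\calU(H)}P$.
\end{proposition}

\begin{proof}
Let $H=H_1\geq H_2\geq\cdots$ be the lower central series, so that $\bigcap_j H_j=1$. Let $k$ be the number of primes dividing $|H/H_2|$. Each $H_j/H_{j+1}$ is a quotient of a tensor power of $H/H_2$. So $Q_j=H/H_j$ is a finite nilpotent group, and it is a direct product of at most $k$ groups of prime power order.

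Let $M$ be a finitely generated submodule of $P$, and let $M'$ be obtained from $M$ by applying the operation of Lemma~\ref{lem:step} exactly $k$ times. Note that $M'$ does not depend on $j$. Applying the lemma to one Sylow subgroup at a time, with $L$ trivial at any remaining steps, we obtain
\[
\rho_{Q_j}(M')\geq\rho_1(M)\quad\text{for all }j.
\]
The module $M'$ lies in $F_J$ for a finite set $J$, and both $P$ and $F_J$ are direct summands of $F$. So $\rho_{Q_j}(M')$ can be computed inside $F_J$. By Theorem~\ref{thm:Luck}, it converges to the dimension of the $\calU(H)$-span of $M'$ in $F\otimes_{\Z H}\calU(H)$. This span is contained in $P\otimes_{\Z H}\calU(H)$. Hence $\rho_1(M)\leq\rk_{\calU(H)}P$, and the proposition follows by taking the supremum over $M$.
\end{proof}

\begin{corollary}\label{cor:indicable}
A residually nilpotent subgroup of infinite index in a $\PD_3$-group is locally indicable.
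\end{corollary}

\begin{proof}
Otherwise, it contains a nontrivial finitely generated subgroup $H$ with finite abelianization, and $H$ is again residually nilpotent and of infinite index. Let $P$ be the relation module of $H$ with respect to $d$ generators. Since $H_1(H,\Q)=0$, formula \eqref{eq:count-Q}, Proposition~\ref{prop:nil} and Corollary~\ref{cor:bound}\eqref{item:b1} give
\[
d\leq\rk P\leq\rk_{\calU(H)}P\leq d-1,
\]
which is a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Every subgroup of $H$ has infinite index in $G$. Applying Corollary~\ref{cor:bound}\eqref{item:b3} to the nontrivial finitely generated subgroups of $H$, we see that \eqref{item:e1} implies \eqref{item:e2}. Theorem~\ref{thm:JLA} shows that \eqref{item:e2} implies \eqref{item:e3}. Condition \eqref{item:e3} passes to subgroups, so it implies \eqref{item:e1} by Corollary~\ref{cor:bound}\eqref{item:b2}.

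Now assume that $H$ has a residually nilpotent subgroup $H_0$ of finite index. By Corollary~\ref{cor:indicable}, $H_0$ is locally indicable, and hence it is almost coherent. If $K\leq H$ is finitely generated, then $K\cap H_0$ has finite index in $K$, so it is finitely generated and therefore of type $\FP_2$. Thus $K$ is of type $\FP_2$, which proves \eqref{item:e1} for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a finitely generated subgroup of $G$. If $H$ has finite index, then it is a $\PD_3$-group and so is of type $\FP$. Assume that $H$ is nontrivial and has infinite index, and denote $H_0=H\cap G_0$. Then $H_0$ has finite index in $H$, so it is finitely generated. It is residually nilpotent in case \ref{item:nil}, and its group ring embeds in a division ring in case \ref{item:div}. In both cases, $H_0$ is of type $\FP_2$ by Theorem~\ref{thm:equiv}. So $H$ is of type $\FP_2$, and since $\cd H\leq 2$, it is of type $\FP$.

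Let $P$ be the relation module of $H$ with respect to $d$ generators. By Corollary~\ref{cor:bound}, it is projective of rank at most $d-1$, and by \eqref{eq:res} we have $\chi(H)=1-d+\rk P\leq 0$.
\end{proof}

\section{Applications}\label{sect:appl}

Throughout this section, $G$ is a $\PD_3$-group satisfying \ref{item:nil} or \ref{item:div} of Theorem~\ref{thm:main}.

\subsection{Surface subgroups}

By a \emph{closed surface group}, we mean the fundamental group of a closed aspherical surface.

\begin{corollary}\label{cor:surface}
\leavevmode
\begin{enumerate}
\item\label{item:s1} Every finitely generated subgroup of infinite index in $G$ is free or contains a closed surface group.
\item\label{item:s2} If a finite index subgroup of $G$ maps onto $\Z$, then $G$ contains a closed surface group.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be a finitely generated subgroup of infinite index that is not free. By the theorems of Grushko and Stallings, $H$ has a finitely generated one-ended free factor $K$. By Theorem~\ref{thm:main}, $K$ is of type $\FP$, and $\cd K\leq 2$. Since $K$ has one end, $H^i(K,\Z K)$ and $H^i(K,\F_pK)$ vanish for $i\leq 1$ and all primes $p$. So $H^2(K,\Z K)$ is torsion-free, and $K$ is a duality group of dimension $2$ \cite[\S VIII.10]{Brown}. Kapovich and Kleiner \cite{KK} proved that an $(n-1)$-dimensional duality subgroup of a $\PD_n$-group contains a $\PD_{n-1}$-group. Every $\PD_2$-group is a closed surface group \cite{EM, EL}, so \eqref{item:s1} follows.

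For \eqref{item:s2}, let $G_1$ be a finite index subgroup with a surjection $\varphi:G_1\to\Z$. Because $G_1$ is of type $\FP_2$, it is an HNN extension of a finitely generated subgroup $B\leq\ker\varphi$ by \cite[Thm.~A]{BS}. If $B$ were free, then the Mayer--Vietoris sequence would give $\cd G_1\leq 2$. So $B$ is not free, and we apply \eqref{item:s1} to it.
\end{proof}

\subsection{Profinite presentations}

\begin{corollary}\label{cor:profinite}
Let $H$ be a nontrivial subgroup of infinite index in $G$ that is generated by $d$ elements. Then the profinite completion $\widehat H$ has a profinite presentation with $d$ generators and at most $d-1+\chi(H)\leq d-1$ relations.
\end{corollary}

\begin{proof}
Let $P$ be the relation module, and denote $r=\rk P=d-1+\chi(H)$. If $r=0$, then $P=0$ by Theorem~\ref{thm:Bass}, since a nonzero finitely generated projective module has positive von Neumann dimension. In this case $H$ is free on the given generators. So we assume $r\geq 1$.

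By Lubotzky's formula \cite{Lubotzky}, the number of relations needed to present $\widehat H$ on $d$ generators is at most the larger of $1$ and
\begin{equation}\label{eq:Lub}
d-1+\sup_A\left\lceil\frac{\dim H^2(\widehat H,A)-\dim H^1(\widehat H,A)+\dim H^0(\widehat H,A)}{\dim A}\right\rceil.
\end{equation}
Here $A$ runs over the finite simple right $\F_p[H]$-modules for all primes $p$, and dimensions are taken over $\F_p$. Fix such an $A$, and let $Q$ be a finite quotient of $H$ through which the action factors. By Swan's theorem \cite{Swan}, a finitely generated projective $\Z Q$-module is locally free, so $P_Q/pP_Q\cong\F_p[Q]^r$. Hence $\Hom_{\Z H}(P,A)\cong A^r$, and \eqref{eq:res} gives
\[
\dim H^2(H,A)-\dim H^1(H,A)+\dim H^0(H,A)=(1-d+r)\dim A.
\]
The map $H^i(\widehat H,A)\to H^i(H,A)$ is bijective for $i\leq 1$ and injective for $i=2$ \cite[\S I.2.6]{Serre}. Therefore \eqref{eq:Lub} is at most $r$.
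\end{proof}

\end{document}
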